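\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{quex}[thmx]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Comm}{\mathrm{Comm}}
\newcommand{\tr}{\mathrm{tr}}

\title{Linearity of graphs of virtually abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
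We characterize the linear groups among the fundamental groups of finite graphs of finitely generated virtually abelian groups. For a reduced splitting, the group is linear if and only if it is residually finite and the stabilizers of the finite subtrees through any given vertex of the Bass--Serre tree lie in finitely many commensurability classes. It is then linear over $\Z$, unless the splitting has a strictly ascending loop. In particular, a CAT(0) group with such a splitting is linear over $\Z$ as soon as it is residually finite.
\end{abstract}
\maketitle

\section{Introduction}

Finitely generated linear groups are residually finite \cite{malcev}, and one would like to know what else is needed for a group assembled from linear pieces to be linear. Nothing else is needed for free products \cite{shalen,wehrfritz}, nor for graph products of complex linear groups, by a theorem of Berlai and de la Nuez \cite{BN} that answers a problem of Hsu and Wise \cite{HW} over $\C$. These proofs adjoin indeterminates to the ring of coefficients, and \cite{BN} asks what survives over $\Z$. For free products, linearity over $\Z$ was established by Danciger, Gu\'eritaud and Kassel \cite{DGK}.

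For general graphs of groups the problem is already delicate when the vertex groups are virtually abelian. This class contains the Baumslag--Solitar groups, the semidirect products $\Z^n\rtimes F_k$, Wise's non-hopfian CAT(0) group \cite{wise96} and the Leary--Minasyan groups \cite{LM}. Linearity has been studied for several families inside it: HNN extensions of abelian groups \cite{LM,MRV}, certain other graphs of groups \cite{tsipa}, and most recently, by Wise \cite{wiseT}, tubular groups, whose vertex groups are $\Z^2$ and whose edge groups are $\Z$.

\smallskip
Here we treat the whole class. Let $G$ be the fundamental group of a finite graph of groups, with Bass--Serre tree $T$, and write $G_P$ for the pointwise stabilizer of a subtree $P$. The splitting is \emph{reduced} if $G_e=G_u$, for an edge $e$ with endpoint $u$, happens only when $e$ projects to a loop. Collapsing edges makes any splitting reduced without changing $G$. A loop is \emph{strictly ascending} if exactly one of its two edge monomorphisms is onto. We say that the splitting has \emph{finite rational stature} if, for each vertex $u$ of $T$, the groups $G_P$, where $P$ is a finite subtree containing $u$, lie in finitely many commensurability classes. This is a variant of the finite stature of Huang and Wise \cite{HuW}. For virtually abelian vertex groups it is a condition of linear algebra on the edge maps (Remark \ref{linear data}).

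\begin{thmx}\label{main}
Let $G$ be the fundamental group of a reduced finite graph of finitely generated virtually abelian groups.
\begin{enumerate}[\rm(1)]
\item $G$ is linear over some field if and only if $G$ is residually finite and the splitting has finite rational stature. In this case $G$ is linear over the polynomial ring $\Q[\tau]$, and hence over $\C$.
\item $G$ is linear over $\Z$ if and only if, in addition, no loop is strictly ascending.
\end{enumerate}
\end{thmx}

There is no restriction on the ranks of the groups, on the shape of the graph, or on how the edge groups meet. A first consequence does not depend on the chosen splitting.

\begin{corx}\label{integral}
Let $G$ be the fundamental group of a finite graph of finitely generated virtually abelian groups. Then $G$ is linear over $\Z$ if and only if it is linear over some field and its abelian subgroups are finitely generated.
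\end{corx}

In several natural situations the condition on the stature can be dropped.

\begin{corx}\label{automatic}
Let $G$ be the fundamental group of a finite graph of finitely generated virtually abelian groups, and suppose that $G$ is residually finite.
\begin{enumerate}[\rm(1)]
\item If $G$ is a CAT(0) group, then $G$ is linear over $\Z$.
\item If all edge groups are virtually cyclic, or if all have finite index in the adjacent vertex groups, then $G$ is linear.
\end{enumerate}
In both cases $G$ is equationally noetherian.
\end{corx}

In others it is residual finiteness that is automatic.

\begin{corx}\label{primitive}
Let $G$ be the fundamental group of a reduced finite graph of finitely generated free abelian groups, in which each edge group is a direct summand of the adjacent vertex groups. Then $G$ is residually finite. It is linear over $\Z$ if the rational stature is finite, and it is linear over no field otherwise.
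\end{corx}

For instance, take the vertex group $\Z^2\otimes\Z^2$ and pairwise independent primitive vectors $\ell_1,\dots,\ell_k\in\Z^2$. Attach loops acting as generators of $\SL_2(\Z)\otimes1$, and further loops identifying the planes $\Z^2\otimes\ell_i$ with each other by arbitrary isomorphisms. The resulting group is linear over $\Z$. On the other hand
\[
\langle a,z,b,t\mid [a,z]=[b,z]=[t,a]=1,\ bab^{-1}=az\rangle,
\]
which has vertex group $\langle a,z\rangle$ and two loops, is residually finite and not linear, because every subgroup $\langle az^k\rangle$ is the stabilizer of a subtree through the base vertex. Wise's group \cite{wise96} has cyclic edge groups and is not residually finite. So neither condition in Theorem \ref{main} implies the other.

\medskip
The construction has two steps. First we find unipotent integral representations of the vertex groups that agree along all edges and detect membership in the edge groups. Then we make the resulting representation faithful by inserting a reflection for each edge of $T$. The second step, Proposition \ref{reflection}, holds for arbitrary vertex groups. It is an integral substitute for the transcendental parameter of Shalen \cite{shalen}. Detection of edge groups by matrix entries is used, together with such parameters, by Douba and Tsouvalas \cite{DT} and by Wu and Ye \cite{WY}; see also \cite{wiseT,wiseG}. Our reflections are modelled on those of Tits and Vinberg \cite{vinberg}, and attaching them to walls follows Haglund and Wise \cite{HaW}. The obstruction comes from unipotent elements, as do those in \cite{DT,DS,wehrfritz}.

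Our methods do not decide which of these groups are residually finite, and the first step depends on commutativity. We do not know the answers to the following.

\begin{quex}
Which finite graphs of virtually nilpotent groups have linear fundamental group? Can $\Q[\tau]$ be replaced by $\Q$ in Theorem \ref{main}?
\end{quex}

\section{Preliminaries}

In this section we fix notation, pass to a convenient subgroup of finite index, and deduce the results of the introduction from three propositions. We use Bass--Serre theory as in \cite{serre}; actions on trees have no inversions. For an edge $e=[u,u']$ we denote by $T_u$ and $T_{u'}$ the two components of the complement of the open edge. A finite extension of a group linear over a ring is linear over that ring, by induction of representations.

Let $V$ be a group with a finite-index subgroup $A$ that is torsion-free abelian of finite rank. The vector space $V_\Q=A\otimes\Q$ does not depend on $A$. A subgroup $H\leq V$ determines a subspace $H_\Q\subseteq V_\Q$, and $(H\cap H')_\Q=H_\Q\cap H'_\Q$. Conjugation gives an action of $V$ on $V_\Q$ with finite image. If $V$ is finitely generated, then subspaces of $V_\Q$ correspond to commensurability classes of subgroups. If $V=A$, we call $H$ \emph{pure} when $H=V\cap H_\Q$.

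\begin{definition}\label{closed}
Let $G$ act on a tree $T$ with vertex stabilizers as above. A \emph{closed family} consists of a set $\cS_u$ of subspaces of $(G_u)_\Q$ for each vertex $u$, such that:
\begin{enumerate}[(a)]
\item $\cS_u$ contains $(G_u)_\Q$ and is closed under intersections;
\item $g\cS_u=\cS_{gu}$ for all $g\in G$;
\item if $e=[u,u']$ and $S\in\cS_u$, then $S\cap(G_e)_\Q\in\cS_{u'}$.
\end{enumerate}
The family is \emph{finite} if every $\cS_u$ is finite.
\end{definition}

By (c), the members of $\cS_u$ and of $\cS_{u'}$ contained in $(G_e)_\Q$ are the same. We denote this set by $\cS_e$. It contains $S\cap(G_e)_\Q$ for every $S\in\cS_u$.

\begin{remark}\label{linear data}
The spaces $(G_P)_\Q$, for $P$ a finite subtree containing $u$, form the smallest closed family. Hence finite rational stature means that a finite closed family exists. By (b), a closed family amounts to a set of subspaces of $V_\Q$ for each vertex group $V$ of the graph of groups. These sets must contain the spaces $V_\Q$, and be stable under intersections, under the finite groups by which the vertex groups act, and under the partially defined linear maps given by the edges.
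\end{remark}

For a finitely generated virtually abelian subgroup $U\leq G$, the commensurator $\Comm(U)$ of $U$ in $G$ acts linearly on $U_\Q$.

\begin{lemma}\label{orbits}
Let $G$ be the fundamental group of a finite graph of finitely generated virtually abelian groups. Suppose that for every vertex $u$, every edge $e$ at $u$ and every $U\leq G_u$, the subspace $U_\Q\cap(G_e)_\Q$ has finite orbit under $\Comm(U)$. Then the rational stature is finite.
\end{lemma}

\begin{proof}
Let $(\cS_u)$ be the smallest closed family. We argue by descending induction on $d$, assuming that each $\cS_u$ has finitely many members of dimension greater than $d$.

Let $S\in\cS_u$ have dimension $d$, with $S\neq(G_u)_\Q$. Choose a minimal finite subtree $P\ni u$ with $(G_P)_\Q=S$. Remove from $P$ a leaf other than $u$, together with its edge $e$. This leaves a subtree $P'$ containing $u$ and an endpoint $u_1$ of $e$. Put $U=G_{P'}$. Then $U_\Q$ has dimension greater than $d$, belongs to both $\cS_u$ and $\cS_{u_1}$, and $S=U_\Q\cap(G_e)_\Q$.

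By induction there are finitely many possibilities for the commensurability class $[U]$. Also by induction, the triples $(u_1,e,[U])$ that arise lie in finitely many $G$-orbits. Those with a given $[U]$ therefore lie in finitely many $\Comm(U)$-orbits. By hypothesis each such orbit yields finitely many subspaces $S$.
\end{proof}

The next lemma extends the passage from residually finite tubular groups to primitive ones in \cite{HWW}.

\begin{lemma}\label{reduction}
Let $G$ be as in Theorem \ref{main}, and residually finite. There are a tree $T'$, on which $G$ acts with finite quotient, and a finite-index subgroup $G_0\leq G$ such that:
\begin{enumerate}[\rm(i)]
\item the vertex stabilizers in $G_0$ are torsion-free abelian of finite rank, and each edge stabilizer in $G_0$ is pure in the stabilizers of its endpoints;
\item if the rational stature is finite, then $T'$ carries a finite closed family;
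\item if no loop is strictly ascending, then $T'=T$.
\end{enumerate}
\end{lemma}

\begin{proof}
At each vertex of the graph that carries a strictly ascending loop choose one such loop, with vertex group $V$ and stable letter $t$ satisfying $tVt^{-1}\subsetneq V$. Replace both $V$ and the edge group of this loop by $\hat V=\bigcup_{j\geq0}t^{-j}Vt^j$. This does not change the fundamental group. Let $T'$ be the new Bass--Serre tree.

For a suitable $k$ the subgroup $A$ of $V$ generated by all $k$-th powers is free abelian of finite index, say of rank $n$, and $tAt^{-1}\subseteq A$. So $\hat A=\bigcup_jt^{-j}At^j$ is normal of finite index in $\hat V$, and embeds in $\Z[1/m]^n$ for some $m$. We have $\hat V_\Q=V_\Q$. The image of $\hat V$ in $\GL(V_\Q)$ is an ascending union of conjugates of the finite image of $V$, and hence equals it. The data of Remark \ref{linear data} are thus unchanged, which gives (ii). From now on we work in $T'$. Since the original splitting is reduced, the stabilizer of an edge now equals either both or neither of the stabilizers of its endpoints.

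\smallskip
We claim that for each edge $e=[u,u']$ the group $G_e$ is closed in $G_u$, for the profinite topology of $G$. We may assume that $G_e\neq G_{u'}$. Let $A'$ be an abelian normal subgroup of finite index in $G_{u'}$, and put $E_0=G_e\cap A'$. Some $h\in G_{u'}\setminus G_e$ normalizes $E_0$: take $h\in A'\setminus G_e$ if this set is non-empty, and any $h$ otherwise.

Suppose that $v\in G_u\setminus G_e$ lies in the closure of $G_e$. After multiplying $v$ by an element of $G_e$, it lies in the closure of $E_0$. This closure is normalized by $h$, and it is abelian because $G$ is residually finite. So the elliptic elements $v$ and $hvh^{-1}$ commute, and have a common fixed vertex. But their fixed sets lie in the disjoint subtrees $T'_u$ and $hT'_u$. This proves the claim.

\smallskip
Let $C_u$ be the centralizer in $G_u$ of a torsion-free abelian normal subgroup of finite index. It is closed and of finite index in $G_u$. It is centre-by-finite, so by Schur's theorem its torsion elements form a finite subgroup containing its commutator subgroup. Hence there is a finite-index normal subgroup $G_1\leq G$ such that all groups $G_1\cap G_u$ are torsion-free abelian.

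For an edge $e$ at $u$ put $V_1=G_1\cap G_u$, $E_1=G_1\cap G_e$ and $I=V_1\cap(E_1)_\Q$. The group $V_1$ embeds in some $\Z[1/m]^n$, so the torsion group $I/E_1$ satisfies the minimal condition on subgroups. It is residually finite by the claim, and therefore finite. By the claim again, there is a finite-index normal subgroup $G_0$ of $G$, contained in $G_1$, with $G_0\cap I\subseteq E_1$. One such $G_0$ serves the finitely many orbits of pairs $(u,e)$, and it satisfies (i).
\end{proof}

The following notion links the two steps of the construction. From now on $R$ is $\Z$ or $\Q$.

\begin{definition}\label{detect}
Let $G$ act on a tree, and let $L$ be a free $R$-module of finite rank. A representation $\rho\colon G\to\GL(L)$ \emph{detects edges} if:
\begin{enumerate}[(a)]
\item $\rho$ is injective on every vertex stabilizer;
\item for each edge $e$ with endpoint $u$ there are a $G_e$-invariant vector $x\in L$ and $G_e$-invariant linear forms $\xi_1,\dots,\xi_s\colon L\to R$ such that every $g\in G_u\setminus G_e$ satisfies $\xi_i(\rho(g)x)\neq\xi_i(x)$ for some $i$.
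\end{enumerate}
\end{definition}

The next three propositions are proved in Sections \ref{section types}, \ref{section reflections} and \ref{section traces}, respectively.

\begin{proposition}\label{existence}
Let $G$ act on a tree with finite quotient. Suppose that the vertex stabilizers are torsion-free abelian of finite rank, that the edge stabilizers are pure in them, and that there is a finite closed family. Then $G$ has a representation over $\Q$ that detects edges. If the vertex stabilizers are finitely generated, it has one over $\Z$.
\end{proposition}

\begin{proposition}\label{reflection}
Let $G$ be any group acting on a tree with finite quotient. If $G$ has a representation over $\Z$ that detects edges, then $G$ is linear over $\Z$. If it has one over $\Q$, then $G$ is linear over $\Q[\tau]$.
\end{proposition}

\begin{proposition}\label{obstruction}
Let $G$ be as in Theorem \ref{main}, and linear over a field. For every vertex $u$, every edge $e$ at $u$ and every $U\leq G_u$, the subspace $U_\Q\cap(G_e)_\Q$ has finite orbit under $\Comm(U)$.
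\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{integral}]
If $G$ is linear, then it is residually finite \cite{malcev}, and the rational stature is finite by Proposition \ref{obstruction} and Lemma \ref{orbits}. Conversely, assume these two conditions. Apply Propositions \ref{existence} and \ref{reflection} to the action of $G_0$ on $T'$ given by Lemma \ref{reduction}. They show that $G_0$, and hence $G$, is linear over $\Q[\tau]$. If no loop is strictly ascending, the vertex stabilizers are finitely generated, and $G$ is linear over $\Z$.

A strictly ascending loop produces the abelian subgroup $\hat A$ from the proof of Lemma \ref{reduction}, which is not finitely generated. Abelian subgroups of $\GL_n(\Z)$ are finitely generated \cite[Chapter 2]{segal}. This completes the proof of the theorem. After reducing the splitting, it also proves the corollary.
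\end{proof}

\begin{proof}[Proof of Corollary \ref{automatic}]
Reducing the splitting preserves the hypotheses. In case (2), the spaces $0$, $(G_u)_\Q$ and $(G_e)_\Q$, for $e$ an edge at $u$, form a finite closed family.

In case (1), abelian subgroups of $G$ are finitely generated \cite[Chapter II.7]{BH}, so no loop is strictly ascending. Let $G_0$ be given by Lemma \ref{reduction}, and let $U\leq G_u$. The vertices $p$ fixed by some finite-index subgroup of $U$ span a $\Comm(U)$-invariant subtree. By purity, the lattice $(G_0\cap G_p)\cap U_\Q$ is the same for all of them, so it is invariant under $\Comm(U)\cap G_0$. By the Flat Torus Theorem \cite[Theorem II.7.1]{BH}, translation length defines a Euclidean norm on $U_\Q\otimes\mathbb{R}$, and this norm is invariant under $\Comm(U)$. Thus $\Comm(U)$ has finite image in $\GL(U_\Q)$, and Lemma \ref{orbits} applies.

In both cases we conclude by Theorem \ref{main}. Linear groups are equationally noetherian \cite[Theorem B1]{BMR}.
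\end{proof}

\begin{proof}[Proof of Corollary \ref{primitive}]
Reducing all vertex and edge groups modulo $m$ gives a graph of finite groups, whose fundamental group is a virtually free quotient of $G$. For large $m$, a given non-trivial reduced word remains reduced and non-trivial. So $G$ is residually finite. A direct summand of finite index is the whole group, so no loop is strictly ascending. Now apply Theorem \ref{main}.
\end{proof}

\section{Types and measures}\label{section types}

In this section we prove Proposition \ref{existence}. Each vertex group will act on a direct sum of small affine modules, and the task is to choose multiplicities that agree along all edges. Over $\Z$ this is more than a count of dimensions, since a sum of pure subgroups need not be pure.

Fix a finite closed family. We may add the zero subspace to every $\cS_u$. When $R=\Z$, we assume that the vertex stabilizers are finitely generated. Below, $V$ is a vertex or edge stabilizer, written additively, and $RV$ is its $R$-span in $V_\Q$.

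\begin{definition}
A \emph{type} of $V$ is a pair $\lambda=(S,\Lambda)$, where $S\subseteq V_\Q$ belongs to the closed family, and $\Lambda$ is an $R$-submodule of $V_\Q$ that contains $S+V$ and is such that $\Lambda/S$ is finitely generated. We call $S$ the \emph{kernel} of $\lambda$. The \emph{module} of $\lambda$ is the free $R$-module
\[
M(\lambda)=R\oplus\Lambda/S,\qquad v\cdot(c,y)=(c,y+c\bar v),
\]
where $\bar v$ is the image of $v\in V$ in $\Lambda/S$.
\end{definition}

When $R=\Q$ we always have $\Lambda=V_\Q$, and a type is just a subspace. If $V=G_u$ and $E=G_e$ for an edge $e$ at $u$, the \emph{restriction} of $\lambda$ is the type $\lambda|_E=(S\cap E_\Q,\Lambda\cap E_\Q)$ of $E$.

\begin{lemma}\label{restriction}
As an $E$-module, $M(\lambda)$ is the direct sum of $M(\lambda|_E)$ and a free $R$-module with trivial action.
\end{lemma}

\begin{proof}
Since $S\subseteq\Lambda$, we have $\Lambda\cap(E_\Q+S)=(\Lambda\cap E_\Q)+S$. So $(\Lambda\cap E_\Q)/(S\cap E_\Q)$ is the intersection of $\Lambda/S$ with a subspace, and is therefore a direct summand of $\Lambda/S$. The group $E$ acts trivially on any complement.
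\end{proof}

Fix $S$ in the closed family and an integer $m\geq1$. For a type $(S_1,\Lambda)$ with $S_1\supseteq S$ define its \emph{truncation}
\[
\kappa_{S,m}(S_1,\Lambda)=\bigl(S,\ \Lambda\cap(S+\tfrac1mRV)\bigr).
\]
Truncation is a retraction onto the set $\cT(V,S,m)$ of types $(S,\Lambda)$ with $\Lambda\subseteq S+\frac1mRV$. These types correspond to the subgroups of the finite group
\[
D(V)=(S+\tfrac1mRV)/(S+RV),
\]
which is trivial when $R=\Q$.

Let $r$ bound the ranks of all vertex stabilizers. Let $\upsilon_{V,S,m}$ be the probability measure on $\cT(V,S,m)$ given by the kernel of a uniformly random homomorphism $D(V)\to(\Z/m)^r$. Every quotient of $D(V)$ embeds in $(\Z/m)^r$, so every element of $\cT(V,S,m)$ has positive rational mass.

\begin{lemma}\label{compatible}
Let $V=G_u$, $E=G_e$ and $S\in\cS_e$. Then restriction to $E$ commutes with $\kappa_{S,m}$, and it pushes $\upsilon_{V,S,m}$ forward to $\upsilon_{E,S,m}$.
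\end{lemma}

\begin{proof}
As $E$ is pure and $S\subseteq E_\Q$, we have $(S+\frac1kRV)\cap E_\Q=S+\frac1kRE$ for every $k\geq1$. The case $k=m$ gives the first assertion. The case $k=1$ shows that $D(E)$ embeds in $D(V)$, and restriction of types corresponds to intersection with $D(E)$. Since $\Z/m$ is injective as a module over itself, the restriction map $\mathrm{Hom}(D(V),(\Z/m)^r)\to\mathrm{Hom}(D(E),(\Z/m)^r)$ is a surjective homomorphism. It therefore preserves uniform measures.
\end{proof}

For a measure $\mu$ on types, write $\mu^{=S}$, $\mu^{\supseteq S}$ and $\mu^{\supsetneq S}$ for its parts carried by the types whose kernel equals, contains, and properly contains $S$.

\begin{lemma}\label{measures}
There is a $G$-equivariant family of finitely supported measures $\mu_u$ on the types of the groups $G_u$, with non-negative integer masses, such that:
\begin{enumerate}[\rm(i)]
\item $\mu_u^{=S}\neq0$ for every $S\in\cS_u$;
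\item for each edge $e=[u,u']$, the measures $\mu_u$ and $\mu_{u'}$ have the same push-forward under restriction to $G_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define the parts $\mu_u^{=S}$ by descending induction on $d=\dim S$, at all vertices simultaneously. Suppose that this has been done in all dimensions greater than $d$. Up to the action of $G$, finitely many types have been used. So we can choose $m_d\geq1$ such that, for every type $\lambda$ used so far and every adjacent edge group $E$,
\begin{equation}\label{choice}
\lambda|_E\in\cT(E,S',m_d),\qquad\text{where $S'$ is the kernel of }\lambda|_E.
\end{equation}
For $S\in\cS_u$ of dimension $d$ put
\[
\mu_u^{=S}=K_d\,\upsilon_{G_u,S,m_d}-(\kappa_{S,m_d})_*\,\mu_u^{\supsetneq S},
\]
where the integer $K_d$ is so large that, for all such $u$ and $S$, this is positive at every point of $\cT(G_u,S,m_d)$. This gives (i), and also
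\begin{equation}\label{cumulative}
(\kappa_{S,m_d})_*\,\mu_u^{\supseteq S}=K_d\,\upsilon_{G_u,S,m_d}.
\end{equation}

Let $e$ be an edge at $u$, let $E=G_e$, and let $\nu$ be the push-forward of $\mu_u$. Take $S\in\cS_e$ of dimension $d$. The kernel of a type contains $S$ if and only if the kernel of its restriction does. Hence Equation \eqref{cumulative} and Lemma \ref{compatible} give $(\kappa_{S,m_d})_*\,\nu^{\supseteq S}=K_d\,\upsilon_{E,S,m_d}$.

A type in the support of $\nu^{=S}$ is the restriction either of a type in $\cT(G_u,S,m_d)$, or of a type whose kernel has dimension greater than $d$. In both cases it lies in $\cT(E,S,m_d)$, by Lemma \ref{compatible} and by \eqref{choice} respectively. So it is fixed by truncation, and
\[
\nu^{=S}=K_d\,\upsilon_{E,S,m_d}-(\kappa_{S,m_d})_*\,\nu^{\supsetneq S}.
\]
These equations, for $S\in\cS_e$, determine $\nu$ by descending induction, and they do not involve the endpoint $u$. This proves (ii). Finally, multiply all the measures by a common denominator.
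\end{proof}

\begin{proof}[Proof of Proposition \ref{existence}]
Let $L_u$ be the $G_u$-module $\bigoplus_\lambda M(\lambda)^{\mu_u(\lambda)}$, enlarged by a trivial summand so that all $L_u$ have the same rank $N$. By Lemmas \ref{restriction} and \ref{measures}, the modules $L_u$ and $L_{u'}$ are isomorphic over $G_e$ for every edge $e=[u,u']$. Use these isomorphisms to identify the modules along a maximal subtree of the quotient graph, and to define the images of the stable letters. We obtain $\rho\colon G\to\GL_N(R)$ whose restriction to each $G_u$ is isomorphic to $L_u$.

Some summand of $L_u$ has a type with kernel $0$, so $\rho$ is injective on $G_u$. Given an edge $e$ at $u$, some summand $M(S,\Lambda)$ has $S=(G_e)_\Q$, and $G_e$ acts trivially on it. Let $x=(1,0)$ in this summand. Let the $\xi_i$ be the coordinates of $\Lambda/S$ in some basis, extended by zero on $Rx$ and on the other summands. The vector and the forms are $G_e$-invariant. If $g\in G_u\setminus G_e$, then $\bar g\neq0$ by purity, so $\xi_i(\rho(g)x)\neq0=\xi_i(x)$ for some $i$.
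\end{proof}

\section{Reflections and paths}\label{section reflections}

We now prove Proposition \ref{reflection}. Let $\rho$ be a representation over $R$ that detects edges. Replace the tree by its barycentric subdivision, with edge set $\mathcal{E}$. The representation still detects edges. Moreover, if two edges in the same orbit now share a vertex $u$, then they lie in the same $G_u$-orbit.

\begin{lemma}\label{kernel}
There is a $G$-invariant function $k\colon\mathcal{E}\times\mathcal{E}\to R$ such that:
\begin{enumerate}[\rm(i)]
\item $k\geq0$, and $k(e,e)=0$ for all $e$;
\item $k(e,e')>0$ if $e\neq e'$ share a vertex;
\item the functions $k(\,\cdot\,,e)$ span a finite-dimensional vector space.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $k=1$ on pairs of edges in different orbits. In each orbit choose an edge $e_0$, and take $x$ and the $\xi_i$ from Definition \ref{detect} at the endpoint of $e_0$ that belongs to the original tree. Set
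\[
k(ge_0,he_0)=\sum_i\bigl(\xi_i(\rho(h^{-1}g)x)-\xi_i(x)\bigr)^2.
\]
This is well defined because $x$ and the $\xi_i$ are $G_{e_0}$-invariant. Properties (i) and (ii) follow from the definition. Property (iii) holds because there are finitely many orbits, and the expression is a polynomial of degree at most two in the entries of $\rho(g)$.
\end{proof}

If $R=\Z$, put $R'=\Z$ and $\tau=6$. If $R=\Q$, put $R'=\Q[\tau]$, ordered so that $\tau$ exceeds every rational number. In both cases $R'$ is an ordered principal ideal domain, and $\tau k(e,e')\geq6$ whenever $e\neq e'$ share a vertex.

Adjoin to $\mathcal{E}$ a point $*$ fixed by $G$. For $e\in\mathcal{E}$ define $v_e\colon\mathcal{E}\cup\{*\}\to R'$ by
\[
v_e(e')=2-\tau k(e',e),\qquad v_e(*)=1.
\]
Let $M$ be the $R'$-span of these functions. By Lemma \ref{kernel}(iii), evaluation at finitely many points is injective on $M$, so $M$ is free of finite rank. Translation of functions gives a representation $\pi\colon G\to\GL(M)$ with $\pi(g)v_e=v_{ge}$. Since $v_e(e)=2$, the formula
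\[
r_e(y)=y-y(e)\,v_e
\]
defines an involution of $M$, and $\pi(g)r_e\pi(g)^{-1}=r_{ge}$.

\begin{lemma}\label{paths}
If $e_1,\dots,e_m$ are the consecutive edges of a geodesic, with $m\geq1$, then $r_{e_m}\cdots r_{e_1}\neq1$.
\end{lemma}

\begin{proof}
By induction on $j$ we have $r_{e_j}\cdots r_{e_1}v_{e_1}=-\sum_{i\leq j}c_iv_{e_i}$, where $c_1=1$ and
\[
c_j=\sum_{i<j}\bigl(\tau k(e_j,e_i)-2\bigr)c_i\qquad(j\geq2).
\]
Put $s_j=c_1+\dots+c_j$. We claim that $c_j>0$ and $s_j\leq2c_j$. This holds for $j=1$. If it holds for all smaller indices, then $k\geq0$ gives
\[
c_j\geq6c_{j-1}-2s_{j-1}\geq s_{j-1}>0,
\]
and the claim follows for $j$. So $r_{e_m}\cdots r_{e_1}v_{e_1}$ takes the value $-s_m<0$ at $*$, whereas $v_{e_1}(*)=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reflection}]
For vertices $p,p'$ let $c(p,p')=r_{e_1}\cdots r_{e_m}$, where $e_1,\dots,e_m$ is the geodesic from $p$ to $p'$. Since the $r_e$ are involutions, $c(p,p')c(p',p'')=c(p,p'')$. Also $\pi(g)c(p,p')\pi(g)^{-1}=c(gp,gp')$. Hence, for a fixed vertex $p$, the formula
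\[
\sigma(g)=c(p,gp)\,\pi(g)
\]
defines a representation of $G$ on $M$. Suppose that $g$ lies in the kernel of $\sigma\oplus\pi\oplus\rho$. Then $c(p,gp)=1$, so $gp=p$ by Lemma \ref{paths}. As $\rho$ is injective on $G_p$, we get $g=1$. Thus $G$ is linear over $R'$.
\end{proof}

\section{Traces and limits}\label{section traces}

It remains to prove Proposition \ref{obstruction}. Throughout, $G$ is as in Theorem \ref{main}. The first lemma is where we use that the splitting is reduced.

\begin{lemma}\label{free}
Let $e=[u,u']$ be an edge, and let $v\in G_u$ be such that $v^k\notin G_e$ for all $k\neq0$. Then there is $w\in G$ that centralizes a finite-index subgroup of $G_e$ and is such that $w$ and $vwv^{-1}$ generate a free group of rank two.
\end{lemma}

\begin{proof}
We first find an elliptic element $w$ that centralizes a finite-index subgroup of $G_e$, such that the fixed set of $w^k$ lies in $T_{u'}$ for all $k\neq0$.

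If $G_e$ has infinite index in $G_{u'}$, take $w$ in an abelian finite-index subgroup of $G_{u'}$, with $w^k\notin G_e$ for all $k\neq0$. Otherwise $\dim(G_{u'})_\Q=\dim(G_e)_\Q<\dim(G_u)_\Q$, so $e$ does not project to a loop, and there is $h\in G_{u'}\setminus G_e$. Some power $v^j$, with $j\geq1$, centralizes a finite-index subgroup of $G_e$, and hence one of $G_{u'}$. So does $w=hv^jh^{-1}$. The fixed sets of its non-zero powers lie in $hT_u\subseteq T_{u'}$.

In both cases $w^kT_u\subseteq T_{u'}$ for all $k\neq0$. Since $vT_{u'}$ is disjoint from $T_{u'}$, the ping-pong lemma applies to $w$ and $vwv^{-1}$.
\end{proof}

\begin{lemma}\label{limit}
Let $w,v\in\GL_d(\C)$. Suppose that $v=\lim_kx_k^{-1}\gamma_kx_k$, where each $x_k$ commutes with $w$ and $\gamma_k\to1$. Then $\langle w,vwv^{-1}\rangle$ is solvable.
\end{lemma}

\begin{proof}
For a word $W$ in two letters, the function $\gamma\mapsto\tr\,W(w,\gamma w\gamma^{-1})$ is continuous and invariant under conjugation by the centralizer of $w$. So it takes the same value at $v$ and at $1$. Hence every element of the commutator subgroup of $\langle w,vwv^{-1}\rangle$ has trace $d$. Applying this to powers shows that these elements are unipotent, and Kolchin's theorem finishes the proof.
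\end{proof}

\begin{proof}[Proof of Proposition \ref{obstruction}]
Let $G\leq\GL_d(K)$ with $K$ algebraically closed. Since $G$ is finitely generated, we may take $K=\C$ in characteristic zero. Put $S=U_\Q\cap(G_e)_\Q$. After passing to a finite-index subgroup, $U$ is free abelian and its Zariski closure is connected. This closure is the product of a torus $\mathbf{T}$ and a commutative unipotent group, and it is normalized by $\Comm(U)$. A finite-index subgroup $\Gamma\leq\Comm(U)$ centralizes $\mathbf{T}$. Let $\theta\colon\Gamma\to\GL(U_\Q)$ be its action. It suffices to show that the $\Gamma$-orbit of $S$ is finite.

In positive characteristic, a finite-index subgroup of $U$ lies in $\mathbf{T}$. Then $\theta$ is trivial and we are done.

\smallskip
Let $K=\C$. Write $x=x_{\mathrm s}x_{\mathrm u}$ for the Jordan decomposition of $x\in U$. The maps $x\mapsto\log x_{\mathrm u}$ and $x\mapsto x_{\mathrm s}$ extend to $\Q$-linear maps
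\[
n\colon U_\Q\to\mathfrak{gl}_d(\C),\qquad s\colon U_\Q\to\mathbf{T}\otimes_\Z\Q.
\]
For $g\in\Gamma$ we have $n(\theta(g)x)=g\,n(x)\,g^{-1}$ and $s(\theta(g)x)=s(x)$. Let $\mathbf{H}$ be the Zariski closure of $\{(g,\theta(g))\mid g\in\Gamma\}$ in $\GL_d(\C)\times\GL(U_\Q\otimes\C)$. Every $(Y,X)$ in its Lie algebra with $X$ rational satisfies
\begin{equation}\label{lie}
Y\text{ commutes with }\mathbf{T},\qquad[Y,n(x)]=n(Xx),\qquad Xx\in\ker s\qquad(x\in U_\Q).
\end{equation}

Suppose that the orbit of $S$ is infinite. The second projection of $\mathbf{H}$ is the Zariski closure of $\theta(\Gamma)$. It is defined over $\Q$, and its identity component does not preserve $S\otimes\C$. So there are $(Y,X)$ as above and $x\in S$ with $Xx\notin S$. By \eqref{lie}, some positive multiple $v$ of $Xx$ is a unipotent element of $U$. No non-zero power of $v$ lies in $G_e$. Let $w$ be given by Lemma \ref{free}. Replace $x$ by a positive multiple that lies in $U\cap G_e$ and commutes with $w$, and rescale $(Y,X)$ so that $Xx=v$.

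Now $Y$ commutes with $x_{\mathrm s}$, while $[Y,n(x)]=n(v)$ and $[n(x),n(v)]=0$. Therefore $x^{-k}Yx^k=Y+k\,n(v)$, and
\[
x^{-k}\exp(Y/k)\,x^k=\exp\bigl(Y/k+n(v)\bigr)\longrightarrow\exp n(v)=v\qquad(k\to\infty).
\]
By Lemma \ref{limit} the group $\langle w,vwv^{-1}\rangle$ is solvable. This contradicts Lemma \ref{free}.
\end{proof}

\end{document}
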